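\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}

\title[Pressure metrics and continued fractions]{The pressure metric on cusped quasifuchsian space via continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bray, Canary and Kao that the pressure form on the quasifuchsian space of a punctured surface is analytic, vanishes only on pure bending vectors, and defines a mapping class group invariant path metric. Analyticity comes from the continued fraction algorithm, and the degenerate vectors are found by plane Euclidean geometry.
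\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a compact orientable surface with non-empty boundary, and let $\mathbb H^2/\Gamma$ be a finite area hyperbolic structure on its interior. Bray, Canary and Kao \cite{BCK} constructed a pressure metric on the space $QF(S)$ of quasiconformal deformations of $\Gamma$ in $\mathsf{PSL}(2,\mathbb C)$. This paper gives a simpler proof of their theorem.

For closed surfaces, McMullen \cite{McM} recovered the Weil--Petersson metric from the Thermodynamic Formalism. Bridgeman and Taylor \cite{BT} extended that metric to quasifuchsian space, and Bridgeman \cite{Br} found the degenerate vectors of the extension. Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} then treated Anosov representations. Cusps were first handled by Kao \cite{Kao}, for Teichm\"uller space, using the coding of Stadlbauer \cite{St} and Ledrappier and Sarig \cite{LS}. The same coding underlies \cite{BCK} and the later work of Bray, Canary, Kao and Martone \cite{BCKM1,BCKM2} on cusped Hitchin representations.

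\begin{thm*}[Theorem \ref{main}]
The pressure form $\PP$ on $QF(S)$ is analytic, non-negative and $\mathrm{Mod}(S)$-invariant. A non-zero vector $v\in T_\rho QF(S)$ has $\PP(v,v)=0$ exactly when $\rho$ is Fuchsian and $v$ is a pure bending vector. The path pseudo-metric $d_\PP$ is a metric, and it induces the usual topology.
\end{thm*}

Here are the definitions. Write $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$, and $R_T(\rho)$ for the set of conjugacy classes $[\gamma]$ in $\Gamma$ with $0<\ell_\rho(\gamma)\le T$. The \emph{entropy}, \emph{pressure intersection} and \emph{renormalized pressure intersection} are
\begin{gather*}
h(\rho)=\lim_{T\to\infty}\frac{\log\#R_T(\rho)}{T},\qquad
I(\rho,\eta)=\lim_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{[\gamma]\in R_T(\rho)}\frac{\ell_\eta(\gamma)}{\ell_\rho(\gamma)},\\
J(\rho,\eta)=\frac{h(\eta)}{h(\rho)}\,I(\rho,\eta).
\end{gather*}
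We will prove that these limits exist and are analytic, and that $J(\rho,\cdot)$ has a minimum at $\rho$. Its Hessian there is the \emph{pressure form} $\PP$, and $d_\PP$ is the infimum of the $\PP$-lengths of paths. Since $h$ is the Hausdorff dimension of the limit set, by Sullivan \cite{Su}, the analyticity of that dimension is recovered as well.

The proof rests on three observations.

First, we may take $\Gamma$ inside $\mathsf{PSL}(2,\mathbb Z)$ and code geodesics by continued fractions. The roof functions then have a closed formula, and the estimates on them follow from the periodicity of the limit map at a cusp. This replaces the Stadlbauer--Ledrappier--Sarig coding and the Busemann function estimates of \cite{BCK}.

Second, the lengths of geodesics that wind many times around a cusp determine both the entropy and the Euclidean distances between points of the limit set. A degenerate vector therefore moves the limit set without changing distances, to first order. This is possible only if the limit set is a line and the motion is perpendicular to it. We thus need neither Bridgeman's analysis of traces, nor Zariski closures, nor Kao's theorem on the Fuchsian locus.

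Third, the remaining steps use only the first two derivatives of pressure. The first derivative identifies $I$, without Patterson--Sullivan measures or an equidistribution theorem. The Cauchy--Schwarz inequality for the second derivative shows that $d_\PP$ separates points. This last step in \cite{BCK} invokes a general principle which, as stated there, has a counterexample; see the remark at the end of the paper.

We use without proof the classical theory of quasiconformal deformations, the normal form for conjugacy classes in the modular group, the Ruelle--Perron--Frobenius theorem, and analytic perturbation of a simple eigenvalue. No result of \cite{BCK} is used.

\medskip\noindent
{\bf Related ideas:} Studying $\PP$ through the potentials $-h(\rho)\tau_\rho$ is the method of \cite{McM,Br,BCLS,BCK}. The continued fraction coding goes back to Artin, see Series \cite{Se}. Its extension by cosets appears in Chang--Mayer \cite{CM} and Manin--Marcolli \cite{MM}. Lemma \ref{pressure} is standard, and we prove it by normalizing the potential, as in \cite{PaPo,GKLM}. Deducing equidistribution from large deviations is an idea of Kifer \cite{Ki}. Recovering the shape of a limit set from lengths follows Otal \cite{Ot} and Kim \cite{Kim}, and an infinitesimal version is used in \cite{BCLS,BCKM2}. The plane geometry is the familiar infinitesimal rigidity of a complete bar framework. The estimate in Lemma \ref{separation} is modelled on the Cram\'er--Rao inequality.

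\section{Background}

\subsection{Quasifuchsian space}\label{qf}
A representation $\rho:\Gamma\to\mathsf{PSL}(2,\mathbb C)$ is \emph{quasifuchsian} if $\rho(\gamma)=\phi\gamma\phi^{-1}$ for some quasiconformal map $\phi$ of $\widehat{\mathbb C}$. The conjugacy classes of these representations form the connected complex manifold $QF(S)$.

Any two finite area structures on $S$ are quasiconformally equivalent, so we are free to choose $\Gamma$. Take an ideal triangulation of the interior of $S$ and glue ideal triangles along it with zero shear. The resulting structure is complete, and its triangulation lifts to the Farey tessellation. So we may assume that
\[
\Gamma\ \text{ is a finite index subgroup of }\ G=\mathsf{PSL}(2,\mathbb Z).
\]

For $g\in\mathsf{PGL}(2,\mathbb Z)$, postcompose $\phi\circ g$ with a M\"obius map so that it fixes $0$, $1$ and $\infty$. Let $\xi^g_\rho$ be the restriction of the result to $\mathbb R\cup\{\infty\}$. It depends only on the class of $\rho$ and on the coset $\Gamma g$, and there are finitely many cosets.

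Let $U\subset QF(S)$ be open and relatively compact. There is a $K$ such that $\phi$ can be chosen $K$-quasiconformal for every $\rho\in\overline U$ \cite{AB,Be}. The $K$-quasiconformal maps fixing $0,1,\infty$ are uniformly $1/K$-H\"older on each bounded subset of $\mathbb C$ \cite[Chapter 3]{AIM}. This has two consequences.
\begin{itemize}
\item The function $\xi_\rho^g(t)$ is continuous in $(\rho,t)\in QF(S)\times\mathbb R$ and holomorphic in $\rho$. Indeed, for rational $t$ it is a cross-ratio of fixed points of parabolic elements of $\rho(\Gamma)$, and the H\"older bound lets us pass to limits.
\item If $\ell(\gamma)$ is the translation length of $\gamma$ itself, then
\begin{equation}\label{bilip}
K^{-1}\ell(\gamma)\le\ell_\rho(\gamma)\le K\ell(\gamma)\qquad(\rho\in U).
\end{equation}
To see this, apply the H\"older bounds for $\phi^{\pm1}$ to orbits converging to the attracting fixed points.
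\end{itemize}

Put $\xi_\rho=\xi_\rho^{\mathrm{id}}$, and always choose $\rho$ in its class so that $\xi_\rho$ is $\rho$-equivariant. A M\"obius map depends holomorphically on the images of three points. Hence $\rho$ is determined by $\xi_\rho$, and a tangent vector $v$ is determined by the velocity field $t\mapsto D_v\xi(t)$.

Complex conjugation $\iota(\rho)=\bar\rho$ is an involution of $QF(S)$, and $\xi^g_{\bar\rho}=\overline{\xi^g_\rho}$. A point $\rho$ is Fuchsian exactly when $\xi_\rho(\mathbb R)\subset\mathbb R$, that is, when $\bar\rho=\rho$. A vector $v$ at such a point is a \emph{pure bending vector} if it is tangent to a path with $\rho_{-t}=\bar\rho_t$. Since an involution can be linearized at a fixed point, this is equivalent to $d\iota(v)=-v$.

\subsection{The continued fraction coding}
For integers $a,b\ge1$, put
\[
M_a(t)=\frac1{a+t},\qquad L(t)=\frac t{t+1},\qquad R(t)=t+1,
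\]
so that $M_aM_b=L^aR^b\in G$. Let $\mathcal W$ be the set of these products. Each one maps $[0,1]$ into itself with derivative at most $1/4$.

Consider the directed graph with vertex set $V=\Gamma\backslash G$ and an edge labelled $W$ from $\Gamma g$ to $\Gamma gW$ for each $W\in\mathcal W$. Let $\Sigma^+$ be the space of infinite paths $x=(\Gamma g;W_1,W_2,\dots)$. The shift is $\sigma x=(\Gamma gW_1;W_2,\dots)$. The continued fraction
\[
\omega(x)=\lim_{n\to\infty}W_1\cdots W_n(0)\in[0,1]
\]
satisfies $\omega(x)=W_1(\omega(\sigma x))$.

Fix $N\ge1$ such that $gR^Ng^{-1}\in\Gamma$ for all $g\in\mathsf{PGL}(2,\mathbb Z)$. Then $R^N$ and its conjugate $L^N$ act trivially on $V$. So $LR^N$, $L^NR$ and $L^NR^N$ act on $V$ as $L$, $R$ and the identity. Since $L$ and $R$ generate $G$, the edges with these three labels form a finite strongly connected graph with a loop at every vertex. Thus the shift is \emph{finitely primitive}: some finite set of paths of equal length joins every vertex to every vertex.

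A \emph{cycle} is a point $x\in\Fix^n=\{x:\sigma^nx=x\}$, together with the period $n=|x|$. For a function $f$ on $\Sigma^+$, we write $S_nf=\sum_{j=0}^{n-1}f\circ\sigma^j$ and $f[x]=S_{|x|}f(x)$. A cycle determines the conjugacy class of
\[
\gamma_x=gW_1\cdots W_ng^{-1}\in\Gamma .
\]
This element is hyperbolic, its attracting fixed point is $g\omega(x)$, and $\ell(\gamma_x)\ge|x|\log4\ge|x|$.

Every hyperbolic element of $G$ is conjugate in $G$ to a product $W_1\cdots W_n$ of elements of $\mathcal W$, which is unique up to cyclic permutation. This is the classical normal form in $G=\mathbb Z/2*\mathbb Z/3$; compare \cite{Se}. Moreover, $gW_1\cdots W_ng^{-1}$ lies in $\Gamma$ exactly when the corresponding path from $\Gamma g$ closes up. Therefore \emph{every hyperbolic class of $\Gamma$ comes from a cycle, and at most $n\,\#V$ cycles of period $n$ give the same class.}

\subsection{Pressure}
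Fix $\theta\in(0,1)$. Let $\cB$ be the Banach algebra of functions $u:\Sigma^+\to\mathbb C$ for which
\[
\|u\|=\sup|u|+\sup\theta^{-n}|u(x)-u(y)|
\]
is finite. The second supremum is over $n\ge0$ and paths $x,y$ with the same initial vertex and the same first $n$ edges. If $\Phi$ varies analytically in $\cB$ and $\inf|\Phi|>0$, then $\log|\Phi|$ also varies real analytically in $\cB$. To see this, expand $\log(\Phi/\Phi_0)$ in a power series near any given $\Phi_0$.

Let $\lambda(x)=2\log(ab)$, where $W_1=M_aM_b$. We use the real Banach space $E$ and its open convex subset $E^+$ given by
\[
E=\{-s\lambda+u:\ s\in\mathbb R,\ u\in\cB\text{ real}\},\qquad E^+=\{-s\lambda+u\in E:\ s>1/2\}.
\]
The transfer operator of $f\in E^+$ is $\cL_fk(x)=\sum_{\sigma y=x}e^{f(y)}k(y)$. Each such $f$ is locally H\"older, and it is summable because $\sum(ab)^{-2s}<\infty$. So the Ruelle--Perron--Frobenius theorem for finitely primitive shifts applies.

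\begin{theorem}[{Mauldin--Urba\'nski \cite[Thms. 2.4.3, 2.4.6, Cor. 2.7.5]{MU}}]\label{RPF}
For $f\in E^+$ there are a number $P(f)\in\mathbb R$, a function $H_f\in\cB$ with $\inf H_f>0$, and a probability measure $\nu_f$ of full support, such that
\[
\cL_fH_f=e^{P(f)}H_f,\qquad \cL_f^*\nu_f=e^{P(f)}\nu_f,\qquad \int H_f\,d\nu_f=1 .
\]
The operators $e^{-nP(f)}\cL_f^n$ on $\cB$ converge exponentially fast in norm to the projection $k\mapsto H_f\int k\,d\nu_f$.
\end{theorem}

\begin{lemma}\label{pressure}
The pressure $P$ is real analytic on $E^+$. For $f\in E^+$ and $k\in E$:
\begin{enumerate}
\item $\sum_{x\in\Fix^n}e^{f[x]-nP(f)}$ lies between positive constants independent of $n$;
\item $d^2P_f(k,k)\ge0$, and equality implies that $k[x]=|x|\,dP_f(k)$ for every cycle $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each path $x$ has exactly one preimage $j_{a,b}(x)$ with first label $M_aM_b$, and composition with $j_{a,b}$ has norm at most $1$ on $\cB$. The formula
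\begin{equation}\label{operator}
\cL_{-s\lambda+u}\,k=\sum_{a,b\ge1}(ab)^{-2s}\,(e^uk)\circ j_{a,b}
\end{equation}
shows that this operator is holomorphic in $(s,u)$ for $\operatorname{Re}s>1/2$ and $u\in\cB$. By Theorem \ref{RPF}, $e^{P(f)}$ is a simple eigenvalue and the rest of the spectrum lies in a smaller disk. So this eigenvalue and its projection vary analytically \cite[\S VII.1.3]{Ka}. Hence so do $P(f)$ and $H_f$, which is the projection of $1$.

(1) Let $\mathbf 1_o$ be the indicator function of the paths starting at a vertex $o$, and let $y$ be one of these paths. Then $\cL_f^n\mathbf 1_o(y)$ is the sum of $e^{S_nf(z)}$ over the paths $z$ obtained by prefixing to $y$ a closed path of length $n$ at $o$. Replacing $z$ by the cycle with the same first $n$ edges changes $S_nf$ by a uniformly bounded amount. The numbers $e^{-nP(f)}\cL_f^n\mathbf 1_o(y)$ are positive and have a positive limit. Now sum over $o$.

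(2) Put
\[
F_t=f+tk+\log H_{f+tk}-\log H_{f+tk}\circ\sigma-P(f+tk),
\]
so that $\cL_{F_t}1=1$. The probability measure $m=H_f\nu_f$ is fixed by $\cL_{F_0}^*$, and is therefore $\sigma$-invariant. Differentiate $\cL_{F_t}1=1$ once and twice at $t=0$, and integrate against $m$. This is justified by \eqref{operator}, since $\sum(ab)^{-2s}(\log ab)^2<\infty$. We get
\[
\int\dot F\,dm=0,\qquad\int(\ddot F+\dot F^2)\,dm=0 .
\]
Up to terms $u-u\circ\sigma$ with $u\in\cB$, we have $\dot F=k-dP_f(k)$ and $\ddot F=-d^2P_f(k,k)$. Hence
\[
dP_f(k)=\int k\,dm,\qquad d^2P_f(k,k)=\int\dot F^2\,dm .
\]
If the last integral vanishes, then $\dot F=0$, because $m$ has full support. Summing along a cycle finishes the proof.
\end{proof}

\section{Roof functions}

From now on we fix $U$ and $K$ as in Section \ref{qf} and take $\theta=4^{-1/K}$. This loses nothing: $U$ can be chosen to contain any compact set, and $P$ does not depend on $\theta$, by Lemma \ref{pressure}(1).

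For $g,M\in\mathsf{PGL}(2,\mathbb Z)$, the maps $\xi_\rho^g\circ M$ and $\xi_\rho^{gM}$ are two normalizations of $\phi gM$. So there is a unique M\"obius map $A(g,M)$ with
\[
\xi_\rho^g\circ M=A(g,M)\circ\xi_\rho^{gM}.
\]
Uniqueness gives $A(g,MM')=A(g,M)A(gM,M')$. If $gMg^{-1}\in\Gamma$, then $\xi_\rho^{gM}=\xi_\rho^g$, and $A(g,M)$ is conjugate to $\rho(gMg^{-1})$. We define the \emph{roof function} at $x=(\Gamma g;W_1,\dots)$ by
\[
\tau_\rho(x)=-\log\big|A(g,W_1)'\big(\xi_\rho^{gW_1}(\omega(\sigma x))\big)\big| .
\]
Notice that $\tau_{\bar\rho}=\tau_\rho$.

\begin{proposition}\label{roof}
We have $\tau_\rho[x]=\ell_\rho(\gamma_x)$ for every cycle $x$. The map $\rho\mapsto\tau_\rho-\lambda$ is real analytic from $U$ to $\cB$.
\end{proposition}

\begin{proof}
By the chain rule, $e^{-\tau_\rho[x]}$ is the modulus of the derivative of $A(g,W_1\cdots W_n)$ at its attracting fixed point $\xi^g_\rho(\omega(x))$. This map is conjugate to $\rho(\gamma_x)$, which proves the first claim.

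We now drop the subscript $\rho$ from $\xi$. The map $M_a$ sends $\infty,-a,1-a$ to $0,\infty,1$. So, with $g'=gM_a$,
\[
A(g,M_a)(z)=\frac{\xi^{g'}(1-a)-\xi^{g'}(-a)}{z-\xi^{g'}(-a)} .
\]
For $t\in[0,1]$ it follows that $|A(g,M_a)'(\xi^{g'}(t))|^{-1}=a^2|Q^{g'}(a,t)|$, where
\[
Q^g(a,t)=\left(\frac{\xi^g(t)-\xi^g(-a)}{a}\right)^2\frac1{\xi^g(1-a)-\xi^g(-a)} .
\]
If $W_1=M_aM_b$ and $t=\omega(\sigma x)$, the chain rule now gives
\[
\tau_\rho(x)=\lambda(x)+\log|\Phi_\rho(x)|,\qquad
\Phi_\rho(x)=Q^{gM_a}(a,M_bt)\,Q^{gM_aM_b}(b,t).
\]

The map $A(g,R^N)$ is parabolic and fixes $\infty$, so it is a translation. Thus
\begin{equation}\label{periodic}
\xi^g(t+N)=\xi^g(t)+\xi^g(N).
\end{equation}
Consequently $\xi^g(1-a)-\xi^g(-a)$ depends only on $a$ modulo $N$. Also $(\xi^g(t)-\xi^g(-a))/a$ tends to $\xi^g(N)/N$ as $a\to\infty$, uniformly for $t\in[0,1]$ and $\rho\in\overline U$. None of these quantities vanishes, because $\xi^g$ is injective. So they all stay in a compact subset of $\mathbb C\setminus\{0\}$. Hence $|Q^g|$ lies between positive constants and $Q^g$ is $1/K$-H\"older in $t$, uniformly in $a$, $g$ and $\rho\in U$.

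If $x$ and $y$ share their first $n\ge1$ edges, then $|\omega(\sigma x)-\omega(\sigma y)|\le4^{1-n}$. Therefore $\|\Phi_\rho\|$ is bounded on $U$, and $\inf|\Phi_\rho|>0$. Each value $\Phi_\rho(x)$ is holomorphic in $\rho$, so Cauchy's estimates show that $\rho\mapsto\Phi_\rho$ is holomorphic as a map into $\cB$. Thus $\log|\Phi_\rho|$ is real analytic.
\end{proof}

\section{Entropy and pressure intersection}

\begin{proposition}\label{count}
The limits defining $h$ and $I$ exist and are real analytic. The function $\psi_\rho=-h(\rho)\tau_\rho$ lies in $E^+$ and satisfies
\[
P(\psi_\rho)=0,\qquad dP_{\psi_\rho}(\tau_\rho)>0,\qquad
I(\rho,\eta)=\frac{dP_{\psi_\rho}(\tau_\eta)}{dP_{\psi_\rho}(\tau_\rho)} .
\]
\end{proposition}

\begin{proof}
Write $\tau=\tau_\rho$. By \eqref{bilip}, $\tau[x]\ge|x|/K$ for every cycle. So Lemma \ref{pressure}(1) gives $P(f-t\tau)\le P(f)-t/K$ for $f\in E^+$ and $t\ge0$. In particular, $dP_f(\tau)\ge1/K$. On the other hand, \eqref{operator} gives
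\[
e^{P(-s\tau)}=\int\cL_{-s\tau}1\,d\nu_{-s\tau}\ \ge\ \zeta(2s)^2e^{-s\sup|\tau-\lambda|},
\]
which tends to $\infty$ as $s\downarrow1/2$. Thus $P(-s\tau)$ has a unique zero $s=\delta>1/2$. It is analytic in $\rho$ by the implicit function theorem. Put $\psi=-\delta\tau$ and $\chi=dP_\psi(\tau)>0$. It remains to show that $h(\rho)=\delta$ and $I(\rho,\eta)=dP_\psi(\tau_\eta)/\chi$.

Both follow from one estimate: \emph{if $k\in E$ and $dP_\psi(k)<0$, then}
\begin{equation}\label{rare}
\sum_{\text{cycles }x,\ k[x]\ge0}e^{-s\tau[x]}<\infty\qquad\text{\emph{for some} } s\in(1/2,\delta).
\end{equation}
Indeed, $P(\psi+tk)<0$ for some small $t>0$. By continuity, $P(-s\tau+tk)<0$ for some $s<\delta$ close to $\delta$. The sum of $e^{-s\tau[x]+tk[x]}$ over all cycles then converges, by Lemma \ref{pressure}(1).

We first compute the entropy. If $s>\delta$, the sum of $e^{-s\tau[x]}$ over all cycles converges, so $\#R_T(\rho)=O(e^{sT})$. For the lower bound, let $0<\epsilon<\chi$. Since $dP_\psi(1)=1$, we may apply \eqref{rare} to the two functions $k=\pm(\tau-\chi)-\epsilon$. So the cycles with $|\tau[x]-n\chi|\ge n\epsilon$ contribute $o(1)$ to $\sum_{x\in\Fix^n}e^{-\delta\tau[x]}$. The whole sum is bounded below, by Lemma \ref{pressure}(1). Hence, for some $c>0$ and all large $n$, at least $ce^{\delta n(\chi-\epsilon)}$ cycles of period $n$ have $|\tau[x]-n\chi|<n\epsilon$. Therefore
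\[
\#R_{n(\chi+\epsilon)}(\rho)\ge\frac{c\,e^{\delta n(\chi-\epsilon)}}{n\,\#V}.
\]
Taking $n=\lfloor T/(\chi+\epsilon)\rfloor$, and letting $T\to\infty$ and then $\epsilon\to0$, we obtain $h(\rho)=\delta$.

Now put $r=dP_\psi(\tau_\eta)/\chi$ and apply \eqref{rare} to $k=\pm(\tau_\eta-r\tau)-\epsilon\tau$. The number of classes in $R_T(\rho)$ with $|\ell_\eta(\gamma)/\ell_\rho(\gamma)-r|\ge\epsilon$ is then $O(e^{sT})$ for some $s<h(\rho)$. So these classes form a vanishing proportion of $R_T(\rho)$. All the ratios are at most $K^2$ by \eqref{bilip}, so their average tends to $r$.
\end{proof}

\section{The pressure form}

Let $\kappa(\rho)=-dP_{\psi_\rho}(\psi_\rho)$, a positive analytic function. Proposition \ref{count} says that
\begin{equation}\label{J}
J(\rho,\eta)=-dP_{\psi_\rho}(\psi_\eta)/\kappa(\rho).
\end{equation}
Differentiating $P(\psi_{\rho_t})=0$ along a path through $\rho$ with velocity $v$ gives
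\begin{equation}\label{derivs}
dP_{\psi_\rho}(\dot\psi)=0,\qquad dP_{\psi_\rho}(\ddot\psi)+d^2P_{\psi_\rho}(\dot\psi,\dot\psi)=0 .
\end{equation}
So $\rho$ is a critical point of $J(\rho,\cdot)$, and the Hessian there is
\begin{equation}\label{form}
\PP(v,v)=d^2P_{\psi_\rho}(D_v\psi,D_v\psi)/\kappa(\rho).
\end{equation}
In particular, $\PP$ is analytic and non-negative.

Let $\ell_\gamma$ denote the function $\rho\mapsto\ell_\rho(\gamma)$. It is identically zero unless $\gamma$ is hyperbolic, and $\psi[x]=-h\ell_{\gamma_x}$ for every cycle $x$. So \eqref{derivs}, \eqref{form} and Lemma \ref{pressure}(2) give the following.

\begin{lemma}\label{null}
If $\PP(v,v)=0$, then $D_v(h\ell_\gamma)=0$ for every $\gamma\in\Gamma$. \qed
\end{lemma}

The next lemma supplies the functions that will separate points.

\begin{lemma}\label{separation}
Fix $\rho\in U$ and let $\Delta(\eta)=\kappa(\eta)\,(J(\eta,\rho)-1)$.
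\begin{enumerate}
\item $\Delta(\eta)\ge0$. Equality implies that $h(\eta)\ell_\eta(\gamma)=h(\rho)\ell_\rho(\gamma)$ for all $\gamma\in\Gamma$.
\item For each compact $B\subset U$ there is a $C>0$ such that $|D_w\Delta|\le C\sqrt{\PP(w,w)}$ for all vectors $w$ based in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\psi_\eta-\psi_\rho$. By \eqref{J}, $\Delta(\eta)=dP_{\psi_\eta}(k)$.

(1) The convex function $t\mapsto P(\psi_\eta-tk)$ vanishes at $0$ and $1$, and has derivative $-\Delta(\eta)$ at $0$. So $\Delta(\eta)\ge0$. If equality holds, this function vanishes on all of $[0,1]$, so $dP_{\psi_\eta}(k)=d^2P_{\psi_\eta}(k,k)=0$. By Lemma \ref{pressure}(2), $k[x]=0$ for every cycle.

(2) For $w$ based at $\eta$, the first equation in \eqref{derivs} gives $D_w\Delta=d^2P_{\psi_\eta}(D_w\psi,k)$. The form $d^2P_{\psi_\eta}$ is non-negative, so Cauchy--Schwarz and \eqref{form} give
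\[
|D_w\Delta|^2\le\kappa(\eta)\,d^2P_{\psi_\eta}(k,k)\,\PP(w,w).
\]
The coefficient of $\PP(w,w)$ is continuous in $\eta$, hence bounded on $B$.
\end{proof}

\section{Main Theorem}

The last ingredient is a rigidity statement. We prove its finite and infinitesimal forms together.

\begin{proposition}\label{rigid}
Let $\rho,\eta\in QF(S)$ and let $v\in T_\rho QF(S)$ be non-zero.
\begin{enumerate}
\item If $h(\eta)\ell_\eta(\gamma)=h(\rho)\ell_\rho(\gamma)$ for all $\gamma\in\Gamma$, then $\eta=\rho$ or $\eta=\bar\rho$.
\item If $D_v(h\ell_\gamma)=0$ for all $\gamma\in\Gamma$, then $\rho$ is Fuchsian and $v$ is a pure bending vector.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a smooth function $f$ on $QF(S)$ \emph{stationary} if $f(\eta)=f(\rho)$ in case (1), or if $D_vf=0$ in case (2). Constants are stationary. So are sums, products, quotients and local $C^1$ limits of stationary functions. We claim that $|\xi(s)-\xi(t)|$ is stationary for all distinct $s,t\in\mathbb R$.

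By \eqref{periodic}, $p=R^N\in\Gamma$ is represented by the translation $z\mapsto z+\beta$, where $\beta=\xi(N)\neq0$. Suppose that $\gamma\in\Gamma$ does not fix $\infty$. Locally on $QF(S)$, lift its image to $\mathsf{SL}(2,\mathbb C)$. Let $\mathrm{tr}_\gamma$ be the trace and $c_\gamma\ne0$ the lower left entry. The image of $p^n\gamma$ has trace $\mathrm{tr}_\gamma+n\beta c_\gamma$. So its larger eigenvalue, divided by $n$, is holomorphic for large $n$ and converges locally uniformly to $\beta c_\gamma$. Hence
\[
\ell_{p^n\gamma}-2\log n\longrightarrow2\log|\beta c_\gamma|\qquad\text{locally in }C^1 .
\]
It follows that $h=\lim h\ell_{p^n\gamma}/(2\log n)$ is stationary. Therefore every length function is stationary, and so is every $|\beta c_\gamma|$.

If $s=\gamma\infty$ and $t=\gamma'\infty$ are distinct real numbers, matrix multiplication gives $\xi(s)-\xi(t)=\pm c_{\gamma^{-1}\gamma'}/(c_\gamma c_{\gamma'})$. So
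\[
\frac{|\xi(s)-\xi(t)|}{|\beta|}=\frac{|\beta c_{\gamma^{-1}\gamma'}|}{|\beta c_\gamma|\,|\beta c_{\gamma'}|}
\]
is stationary. The orbit $\Gamma\infty$ is dense, and $\xi(t)$ is jointly continuous and holomorphic on $QF(S)$. So the left side is stationary for all distinct $s,t\in\mathbb R$. Taking $s=0$ and $t=1$ shows that $|\beta|$ is stationary, and the claim follows.

In case (1), the map $\xi_\rho(t)\mapsto\xi_\eta(t)$ preserves Euclidean distances. So it extends to an isometry of $\mathbb C$. This isometry fixes $0$ and $1$, so it is the identity or complex conjugation.

In case (2), let $X(t)=D_v\xi(t)$ and write $\xi=\xi_\rho$. Then $X$ is not identically zero, $X(0)=X(1)=0$, and the claim says that
\[
X(s)-X(t)\ \perp\ \xi(s)-\xi(t)\qquad\text{for all }s,t\in\mathbb R .
\]
Suppose that some $\xi(t)$ is not real. Then $X(t)$ is orthogonal to the independent vectors $\xi(t)$ and $\xi(t)-1$, so $X(t)=0$. Every $X(s)$ is now orthogonal to $\xi(s)$, $\xi(s)-1$ and $\xi(s)-\xi(t)$. These span the plane, since $0$, $1$ and $\xi(t)$ are not collinear. So $X\equiv0$, a contradiction.

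Therefore $\xi(\mathbb R)\subset\mathbb R$, and $\rho$ is Fuchsian. Each $X(t)$ is orthogonal to the real numbers $\xi(t)$ and $\xi(t)-1$, so it is purely imaginary. The velocity field of $d\iota(v)$ is $\overline X=-X$. Hence $d\iota(v)=-v$.
\end{proof}

\begin{theorem}\label{main}
The pressure form is analytic, non-negative and $\mathrm{Mod}(S)$-invariant. A non-zero vector $v\in T_\rho QF(S)$ has $\PP(v,v)=0$ exactly when $\rho$ is Fuchsian and $v$ is a pure bending vector. In particular, $\PP$ is an analytic Riemannian metric off the Fuchsian locus. Moreover, $d_\PP$ is a $\mathrm{Mod}(S)$-invariant metric which induces the usual topology on $QF(S)$.
\end{theorem}

\begin{proof}
Analyticity and non-negativity follow from \eqref{form}. A mapping class acts on $QF(S)$ by precomposition with an automorphism of $\Gamma$, which only relabels the conjugacy classes in the definitions of $h$ and $I$. So $J$, $\PP$ and $d_\PP$ are invariant.

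Since $\tau_{\bar\rho}=\tau_\rho$, we have $\psi\circ\iota=\psi$. If $d\iota(v)=-v$, it follows that $D_v\psi=0$, so $\PP(v,v)=0$ by \eqref{form}. The converse follows from Lemma \ref{null} and Proposition \ref{rigid}(2).

Finally, fix $\rho$. Let $B\subset U$ be any closed coordinate ball centered at $\rho$ with $\bar\rho\notin\partial B$. The function $\Delta$ vanishes at $\rho$. It is positive on $\partial B$, by Lemma \ref{separation}(1) and Proposition \ref{rigid}(1). Apply Lemma \ref{separation}(2) to a path from $\rho$ up to the first time it meets $\partial B$. This shows that every path from $\rho$ which leaves $B$ has length at least
\[
C^{-1}\min_{\partial B}\Delta>0 .
\]
Since $B$ can be arbitrarily small, $d_\PP$ separates points, and every neighborhood of $\rho$ contains a $d_\PP$-ball about $\rho$. Conversely, $d_\PP$ is finite and continuous, because $QF(S)$ is connected and $\PP$ is locally bounded.
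\end{proof}

\medskip\noindent
{\bf Remark:} In \cite[\S9]{BCK}, separation of points is deduced from the following principle, quoted there from \cite[Lemma 13.1]{BCLS}. If a non-negative form is definite off a submanifold of positive codimension, and is definite on the tangent bundle of that submanifold, then it defines a metric. In this generality the principle fails. In cylindrical coordinates $(r,\vartheta,z)$ on $\mathbb R^3$, consider
\[
(dz-r^2d\vartheta)^2+r^4(dr^2+r^2d\vartheta^2).
\]
This form has polynomial coefficients in Cartesian coordinates. It is definite for $r>0$, and it restricts to $dz^2$ on the axis. Join the points $z=0$ and $z=1$ of the axis by moving out to radius $r$, following the helix $z=r^2\vartheta$, and moving back in. This path has length $r+\frac23r^3$, which tends to $0$ with $r$. So the description of the degenerate vectors does not by itself show that $d_\PP$ is a metric. Lemma \ref{separation} provides the additional estimate.

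\end{document}
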